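# Hole Filling for the Porous Medium Equation at Conical Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the free boundary of the porous medium equation reaches a conical point. If the cross-section of the cone satisfies an explicit eigenvalue inequality, then *every* solution that initially vanishes near the tip fills the hole in the same way: the hole becomes round, and the solution converges at an algebraic rate to the self-similar solution of Aronson and Graveleau. Under a weaker spectral condition this behaviour is stable. In the Euclidean plane the result covers every hole with $k$-fold rotational symmetry, $k>2m/(m-1)$. For $m>3$ this means all $k\ge3$, which is optimal.

**Contents.** 1. Introduction and Main Results. 2. Proofs. 3. Appendix. References.

## 1. Introduction and Main Results

This article concerns the porous medium equation (PME)

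$$\partial_tu=\Delta(u^m),\qquad m>1,\tag{1.1}$$

near a conical point of a Riemannian manifold. Roidos and Schrohe [RS3] showed that, for strictly positive initial data, the expansion of $u$ at the tip is built from powers of the distance whose exponents come from the spectrum of the cross-section. Positivity makes (1.1) uniformly parabolic. It therefore excludes the characteristic feature of the PME, a free boundary moving with finite speed.

We treat the degenerate case and ask:

> A gas flows into an empty region around the tip. What are the shape of the hole and the asymptotics of the density at the moment when the hole closes?

For a round cross-section this is the classical focusing problem. Its answer was known for radial solutions. We answer it for all solutions on sufficiently narrow cones. The spectrum then plays a different role from that in [RS3]: a spectral gap decides that one universal profile is selected, while the exponent of this profile depends only on $m$ and the dimension.

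### 1.1. Manifolds with conical singularities

Let $\mathbb B$ be a compact connected manifold of dimension $n+1\ge2$ with conical singularities. We fix one tip and assume that the cone is straight there:

$$g=dx^2+x^2h\quad\text{on }C_R=(0,R)\times Y,\qquad \Delta=\partial_x^2+\frac nx\partial_x+\frac1{x^2}\Delta_h .$$

Here $(Y,h)$ is a closed connected $n$-manifold, and $0=\lambda_0>\lambda_1>\dots$ are the eigenvalues of $\Delta_h$. Functions independent of $y\in Y$ are called radial and are identified with radial functions on $\mathbb R^{n+1}$.

Let $D$ be the diameter of $Y$, and fix $K\in\mathbb R$ with $\mathrm{Ric}_h\ge K$. Denote by $\Lambda>0$ the lowest eigenvalue of

$$4\omega''-Ks\,\omega'=-\Lambda\omega\ \text{ on }[0,D],\qquad \omega(0)=\omega'(D)=0.\tag{1.2}$$

For $K=0$ we have $\Lambda=\pi^2/D^2$. Replacing $h$ by $\varepsilon^2h$ multiplies $\Lambda$ by $\varepsilon^{-2}$. Moreover $-\lambda_1\ge\Lambda$, see [AN]. Throughout,

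$$\beta=\frac1{m-1},\qquad \ell=\frac{2m}{m-1}=2+2\beta .$$

### 1.2. Hole-filling solutions

**Definition 1.1.** A *hole-filling solution* is a bounded weak solution $u\ge0$ of (1.1) in $C_R\times(0,\infty)$ such that

1. $u(t)\to0$ in $L^1(C_R)$ as $t\to0$;
2. $t^\beta u$ is nondecreasing in $t$;
3. the *focusing time* $T=\sup\{t: u(\cdot,t)\text{ vanishes near the tip}\}$ is finite.

Let $u_0\ge0$ be bounded on $\mathbb B$, not identically zero, and zero on $C_R$. The solution with initial value $u_0$, taken with the Friedrichs Laplacian, is a hole-filling solution. Property 2 is the Bénilan–Crandall inequality [BC]. Property 3 follows from (2.13) below, since $u(t)$ tends to its mean value. Bounded solutions of the Cauchy problem in $\mathbb R^{n+1}$ with such data are hole-filling solutions as well [V].

### 1.3. The Aronson–Graveleau solution

Aronson and Graveleau [AG] found an exponent $\alpha=\alpha(m,n)\in(1,2)$ and a radial solution $G\geq0$ of (1.1) on $\mathbb R^{n+1}\times\mathbb R$ with

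$$G(rx,r^\alpha t)=r^{\beta(2-\alpha)}G(x,t),\qquad G(x,t)>0\iff x^\alpha>-t .$$

The exponent solves a nonlinear eigenvalue problem and is not given by dimensional analysis. For $c>0$ and $T\in\mathbb R$ put

$$G_{c,T}(x,t)=c^\beta G(x,c(t-T)),\qquad \varrho_T=x+|t-T|^{1/\alpha},\qquad\varrho=\varrho_0 .$$

**Definition 1.2.** A hole-filling solution with focusing time $T$ has *Graveleau asymptotics* if there are $c,\sigma,C>0$ such that the following holds in a neighbourhood of $x=0$, $t=T$.

(a) $|u-G_{c,T}|\le C\varrho_T^{\,\beta(2-\alpha)+\sigma}$.

(b) Let $t<T$ and $\rho=(c(T-t))^{1/\alpha}$. Then $u=0$ for $x\le(1-C\rho^\sigma)\rho$, and $u>0$ for $x\ge(1+C\rho^\sigma)\rho$.

In particular, $u(x,y,T)=c'x^{\beta(2-\alpha)}(1+O(x^\sigma))$ with a constant $c'>0$.

### 1.4. Previous work

For positive data on conic manifolds, existence, smoothness and asymptotics were obtained in [RS1], [RS2] and [RS3].

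In Euclidean space, Angenent and Aronson [AA1] proved that radial solutions with annular initial support focus like some $G_{c,T}$. In [AA2] they analysed the linearization at $G$ and constructed non-radial self-similar solutions by bifurcation. Explicit non-radial focusing solutions appear in [DM]. Elongated holes were studied formally and numerically in [AABL]. For the regularity of the free boundary see [KKV], [LWZ] and the references there.

The computations of Betelú, Aronson and Angenent [BAA] predict that a planar hole with $k$-fold symmetry, $k\ge3$, becomes round when $m$ exceeds a critical value $m_k$. To our knowledge, neither convergence to $G$ nor nonlinear stability of $G$ has been proved outside the radial class.

### 1.5. Main results

**Theorem 1.3.** *Suppose that*

$$\Lambda>\ell(\ell+n-1).\tag{1.3}$$

*Then every hole-filling solution has Graveleau asymptotics.*

Nothing is assumed about the size of the solution or the shape of the hole. Every cross-section satisfies (1.3) once it is scaled down by a factor depending only on $m$ and $(Y,h)$. If $\mathrm{Ric}_h\ge0$, it suffices that $D<\pi/\sqrt{\ell(\ell+n-1)}$.

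For $n=1$, condition (1.3) says that the cone angle is less than $\pi(m-1)/m$. Since $\mathbb R^2/\mathbb Z_k$ is a cone of angle $2\pi/k$, we obtain a result on the classical equation.

**Corollary 1.4.** *Let $0\le u_0\in L^\infty(\mathbb R^2)$, $u_0\not\equiv0$, vanish near the origin and be invariant under rotation by $2\pi/k$. If $k>2m/(m-1)$, the solution of (1.1) with initial value $u_0$ has Graveleau asymptotics at the origin.*

The conclusion is false for $k=2$ and every $m$: if $u_0$ is the indicator function of the complement of a strip, the solution depends on only one Cartesian coordinate. So the corollary is optimal for $m>3$, and the bound on the cone angle is asymptotically sharp as $m\to\infty$.

Stability requires less, and involves only the first eigenvalue.

**Theorem 1.5.** *Suppose that*

$$-\lambda_1>2(n+1)+\frac4{m-1}.\tag{1.4}$$

*Let $u_j,u$ be uniformly bounded hole-filling solutions on $C_R$ with $u_j\to u$ in $L^1_{loc}(C_R\times(0,\infty))$. If $u$ has Graveleau asymptotics, then so does $u_j$ for large $j$, and the parameters satisfy $(c_j,T_j)\to(c,T)$. Every radial hole-filling solution has Graveleau asymptotics.*

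On $\mathbb B$, the convergence $u_j\to u$ follows from $L^1$-convergence of the initial values. Note that (1.3) implies (1.4).

**Remark 1.6.** If all solutions are invariant under a group of isometries of $Y$, the same proof applies with $\lambda_1$ computed on invariant functions. In the plane, radial focusing is thus stable under $k$-fold symmetric perturbations whenever $k\geq3$ and $m>k^2/(k^2-4)$. This is close to the numerical thresholds of [BAA]:

| $k$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $k^2/(k^2-4)$ | 1.800 | 1.333 | 1.190 | 1.125 |
| $m_k$ in [BAA] | 1.69–1.70 | 1.320–1.321 | 1.18–1.19 | 1.12–1.13 |

We do not claim that (1.3) or (1.4) is necessary for a given $m$.

## 2. Proofs

We write $f\asymp f'$ if the quotient is bounded above and below by positive constants. Standard facts are collected in the Appendix.

### 2.1. The dual equation

For a hole-filling solution let $W(t)=\int_0^tu^m\,dt'$. Then $\Delta W=u$ and $W_t=u^m$. So $W$ is a classical solution, in the sense of Section 3.2, of

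$$V_t=F(\Delta V),\qquad F(s)=|s|^{m-1}s .\tag{2.1}$$

By Definition 1.1(2), the functions $W(t)$ and $u(t)$ have the same zeros, and for $0<L\le t/2$

$$\Big(1-\frac{CL}t\Big)\big(W(t)-W(t-L)\big)\le L\,u^m(t)\le\Big(1+\frac{CL}t\Big)\big(W(t+L)-W(t)\big).\tag{2.2}$$

Similarly, $H=\int_{-\infty}^tG^m\,dt'$ solves (2.1), with $\Delta H=G$. It is homogeneous of degree

$$\kappa=\ell-\alpha\beta\in(2,\ell)$$

under $(x,t)\mapsto(rx,r^\alpha t)$. Put $H_{c,T}(x,t)=c^\beta H(x,c(t-T))$. Equation (2.1) is invariant under

$$(S_{r,L,s}V)(x,y,t)=r^{-\ell}L^\beta\,V(rx,y,s+Lt),$$

and $S_{r,L,s}H_{c,s}=H$ when $cL=r^\alpha$.

We need a slightly larger class of functions. A *solution with jumps* is either a bounded solution of (2.1), or a radial function with the following properties. It is a radial solution between finitely many times $t_i$. At $t_i$ it jumps by a continuous function of modulus at most $\eta_ix^\ell$. We take it right-continuous in $t$. Under $S_{r,L,s}$ the sizes $\eta_i$ are multiplied by $L^\beta$.

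**Lemma 2.1.** *There are $C_0,c_0>0$, depending on $m$ and $n$, with the following property. Let $V$ be a solution with jumps on $C_{r_2}\times[t',t'']$, and let $r_1<r_2$. Let $A\ge0$ solve $A'=C_0A^m$ between the $t_i$ and increase by $\eta_i$ at $t_i$. Suppose that $|V(t')|\le A(t')x^\ell$, and that*

$$|V|\le c_0(r_2-r_1)^\ell(t''-t')^{-\beta}\quad\text{for }x=r_2 .$$

*Then $|V|\le A(t)x^\ell$ on $C_{r_1}\times[t',t'']$.*

*Proof.* Let $B'=C_0B^m$ with $B(t')=c_0(t''-t')^{-\beta}$. For small $c_0$ the solution $B$ exists on $[t',t'']$. Put $\varphi=Ax^\ell+B(x-r_1)_+^\ell$. We have

$$0\le\Delta\varphi\le\ell(\ell+n-1)\big(Ax^{\ell-2}+B(x-r_1)_+^{\ell-2}\big),\qquad m(\ell-2)=\ell .$$

Hence $\varphi$ is a supersolution if $C_0$ is large. Compare $V$ with $\pm\varphi$ between consecutive jumps. ∎

Since $W_t$ is bounded, the lemma with $A=0$ shows that a hole around the tip persists for a short time. Thus $T>0$, and

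$$W(\cdot,T)\text{ does not vanish identically near the tip.}\tag{2.3}$$

### 2.2. Outline of the proof of the main theorem

The proof has four steps.

1. We show that the family $H_{c,T}$ is stable under (1.4), also for solutions with small jumps. The non-radial modes are controlled by the supersolution $x^2G$. The passage to the nonlinear equation is an improvement-of-flatness iteration in the manner of Savin [Sa].
2. A two-point maximum principle, adapted from [AC] and [AN], shows that the angular oscillation of $W$ is $O(x^\nu)$ with $\nu>\ell$.
3. We prove $W(\cdot,T)\asymp x^\kappa$. Intersection comparison, the tool of [AA1], is not available for non-radial solutions. We therefore approximate the angular mean of $W$ by a radial solution with jumps, and impose *the same jumps* on a Graveleau solution. The difference of the two has no jumps and obeys Sturm's principle. By the first step, the perturbed Graveleau solution keeps its asymptotics.
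4. These bounds produce radial blow-up limits, one of which is $H_{c,0}$. Stability then gives convergence with a rate.

### 2.3. The linearized equation

In Sections 2.3 and 2.4 we assume (1.4). The linearization of (2.1) at $H$ is

$$z_t=a\Delta z,\qquad a=mG^{m-1},\qquad\text{in }\Omega=\{G>0\}.\tag{2.4}$$

Differentiating $H_{c,T}$ in its parameters gives the solutions $H_t$ and $N=\beta H+tH_t$.

For $t<0$ introduce

$$\xi=x(-t)^{-1/\alpha},\qquad\zeta=\xi-1,\qquad\tau=-\log(-t),\qquad z=(-t)^{\kappa/\alpha}Z .$$

With $\mathfrak a(\xi)=a(\xi,-1)$, equation (2.4) becomes $Z_\tau=\mathcal AZ$ on $\xi>1$, where

$$\mathcal AZ=\mathfrak a\Big(Z_{\xi\xi}+\frac n\xi Z_\xi+\frac{\Delta_hZ}{\xi^2}\Big)-\frac\xi\alpha Z_\xi+\frac\kappa\alpha Z .$$

Define $\mu>0$ by $\mu'/\mu=n/\xi-\xi/(\alpha\mathfrak a)$. In $L^2(\mathfrak a^{-1}\mu\,d\xi\,dy)$ we have, for $Z\in C_c^\infty((1,\infty)\times Y)$,

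$$-\langle\mathcal AZ,Z\rangle=\int\big(Z_\xi^2+\xi^{-2}|\nabla_hZ|^2\big)\mu\,d\xi\,dy-\frac\kappa\alpha\|Z\|^2 .$$

We take the Friedrichs extension. By (3.1), $\mu\asymp\zeta^{-\beta}$ near $\xi=1$, and $-\mu'/\mu\asymp\xi^{\alpha-1}$ at infinity.

The functions $Z_0=H_t(\cdot,-1)$ and $Z_1=N(\cdot,-1)$ are $O(\zeta^{1+\beta})$ at $\xi=1$ and grow polynomially. They are therefore eigenfunctions, with eigenvalues $1$ and $0$. The radial part of the next lemma corresponds to the eigenvalue count in [AA2]; we give a proof in the present setting.

**Lemma 2.2.** *The operator $\mathcal A$ has compact resolvent. Its only nonnegative eigenvalues are $1$ and $0$, and both are simple.*

*Proof. Compactness.* By Hardy's inequality, the form norm controls $\int Z^2\zeta^{-2}\mu$ near $\xi=1$ and $\int Z^2\xi^{2\alpha-2}\mu$ near infinity. These weights exceed $\mu/\mathfrak a$ by factors of order $\zeta^{-1}$ and $\xi^\alpha$, respectively. Rellich's theorem now gives compactness.

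*Non-radial modes.* In $\Omega$ we have $G_t=a\Delta G+(m-1)aG_x^2/G$. With $P=xG_x/G$ and $\lambda_*=2(n+1)+4\beta$, it follows that

$$(\partial_t-a\Delta)(x^2G)=aG\big[(m-1)P^2-4P-2(n+1)\big]\ge-\lambda_*\frac a{x^2}\,x^2G .$$

The function $x^2G$ is homogeneous of degree $\kappa$. So $\Phi=\xi^2G(\xi,-1)>0$ satisfies $\mathcal A\Phi\le\lambda_*\mathfrak a\,\xi^{-2}\Phi$.

Multiply this inequality by $Z^2\mu/(\mathfrak a\Phi)$, integrate by parts in $\xi$, and complete the square. For $Z$ with mean zero on $Y$, the Poincaré inequality on $Y$ then gives

$$\langle\mathcal AZ,Z\rangle\le(\lambda_*+\lambda_1)\int Z^2\xi^{-2}\mu\,d\xi\,dy .$$

By (1.4), all eigenvalues on this subspace are negative.

*Radial modes.* Since $Z_0>0$, Sturm's oscillation theorem reduces the claim to showing that $Z_1$ has exactly one zero.

Write $H=x^\ell(-t)^{-\beta}X(\log\xi)$. Then $Z_1=-\xi^\ell X'/\alpha$, and (2.1) becomes the autonomous equation

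$$X''+(2\ell+n-1)X'+\ell(\ell+n-1)X=(\beta X+X'/\alpha)^{1/m}.$$

The orbit $(X,X')$ leaves the origin with $X'>0$ and stays in $X>0$. Also $X\to0$ at infinity, because $\kappa<\ell$. There is exactly one equilibrium $(X_*,0)$ with $X_*>0$. The flow crosses the $X$-axis upwards for $0<X<X_*$ and downwards for $X>X_*$. So the first zero of $X'$ occurs at a value $X_1>X_*$.

A second zero would occur at a value $X_2\in(0,X_*)$. The orbit would then be trapped in the region bounded by its own past and the segment $[0,X_2]\times\{0\}$. In this region $X'\ge0$ wherever $X<X_2$. Hence $X\ge X_2$ from then on, contradicting $X\to0$. ∎

We also need a barrier away from the free boundary. Let $p>1$, and let $b$ be any coefficient with $0\le b\le C\varrho^{2-\alpha}$. For $M\ge1$ put

$$\Psi=H(x,Mt)^p\quad\text{on }\mathcal R=\{Mt\ge-(x/2)^\alpha\}.\tag{2.5}$$

Let $\tilde\varrho=\varrho(x,Mt)$. On $\mathcal R$, homogeneity gives

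$$\Psi\asymp\tilde\varrho^{\,p\kappa},\qquad\Psi_t\asymp M\tilde\varrho^{\,p\kappa-\alpha},\qquad b\Delta\Psi\le C\tilde\varrho^{\,p\kappa-\alpha},$$

with constants independent of $M$. Hence $\Psi_t\ge b\Delta\Psi$ for large $M$.

Set

$$Q_r=C_r\times\big(-(2r)^\alpha,\ r^\alpha\big),\qquad\gamma=1+\beta/2,\qquad\tau_1=1+\alpha\log8 .$$

**Lemma 2.3.** *There is $\sigma\in(0,\alpha\beta)$ with the following property. Let $z$ solve (2.4) in $\Omega\cap Q_1$, with $|z|\le C_1$ everywhere and $|z|\le C_1\zeta^\gamma$ for $\tau\ge\tau_1$. Then there are numbers $b_0,b_1$ such that*

$$|b_0|+|b_1|\le C,\qquad|z-b_0H_t-b_1N|\le C\varrho^{\kappa+2\sigma}\quad\text{in }\Omega\cap Q_{1/2}.$$

*The constant $C$ depends only on $C_1$, $m$ and $(Y,h)$.*

*Proof.* Multiply $z$ by a cut-off function equal to $1$ for $x\le1/2$ and to $0$ for $x\ge3/4$. The corresponding $Z$ satisfies $Z_\tau=\mathcal AZ+f$ for $\tau\ge\tau_1$. By interior estimates, $|f|\le Ce^{C\tau}$. The support of $f$ lies where $\xi\asymp e^{\tau/\alpha}$. The decay of $\mu$ therefore gives $\|f(\tau)\|\le C\exp(-e^\tau/C)$.

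Cutting off at $\zeta\asymp\varepsilon$ in the energy identity produces an error $O(\varepsilon^{2\gamma-1-\beta})=O(\varepsilon)$. So $Z$ is the variational solution associated with the Friedrichs extension. Lemma 2.2 and Duhamel's formula give bounded $b_0,b_1$ and a small $\sigma>0$ with

$$\|Z-b_0e^\tau Z_0-b_1Z_1\|\le Ce^{-2\sigma\tau/\alpha}.$$

By interior estimates, the same bound holds pointwise on compact subsets of $\{\xi>1\}$. It remains to treat the two ends.

Near $\xi=1$, (3.1) gives

$$\mathcal A\zeta^\gamma=-\frac\gamma{2\alpha}\zeta^{\gamma-1}(1+O(\zeta)).$$

So $Ce^{-2\sigma\tau/\alpha}\zeta^\gamma$ is a supersolution for small $\zeta$. It dominates the remainder at $\tau=\tau_1$, and the maximum principle extends the estimate up to $\xi=1$.

On $\mathcal R\cap Q_{1/2}$ we compare $z-b_0H_t-b_1N$ with $\pm C\Psi$, where $p\kappa=\kappa+2\sigma$. The parabolic boundary consists of $\{x=1/2\}$ and $\{\xi=2M^{1/\alpha}\}$, and on both parts the estimate is already known. ∎

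### 2.4. Nonlinear stability

We say that $V$ has *defect at most* $\eta$ if it is a solution with jumps on $\overline{Q_1}\cap\{x>0\}$, satisfies $|V|\le\eta_0x^\ell$ at $t=-2^\alpha$, and $\eta_0+\sum_{i\geq1}\eta_i\le\eta$.

**Lemma 2.4.** *There is $C_2$ such that for every small $\theta>0$ there is $\varepsilon>0$ with the following property. If $|V-H|\le\delta\le\varepsilon$ on $Q_1$ and $V$ has defect at most $\varepsilon\delta$, then there are $c,T$ with*

$$|c-1|+|T|\le C_2\delta,\qquad|V-H_{c,T}|\le C_2\theta^{\kappa+2\sigma}\delta\quad\text{on }Q_{2\theta}.$$

*Proof.* Fix $\theta$. It suffices to prove the conclusion along a subsequence of any sequence $V_j$ with $|V_j-H|\le\delta_j\to0$ and defects $o(\delta_j)$.

If $V_j$ has jumps, subtract them from its boundary values and solve the radial Dirichlet problem. By comparison, the result differs from $V_j$ by $o(\delta_j)$, and it has the same initial values. So we may assume that there are no jumps and that $z_j=(V_j-H)/\delta_j$ satisfies $|z_j|\le2$.

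*Inside $\Omega$.* By Section 3.3(b), $V_j-H$ is bounded in $C^{2,1/2}$ on compact subsets of $\Omega\cap Q_1$. Hence $z_j$ solves a linear equation $\partial_tz_j=a_j\Delta z_j$, where the $a_j$ are locally bounded in Hölder norm and converge to $a$. By Schauder estimates, a subsequence converges locally uniformly to a solution $z$ of (2.4).

*Inside the hole.* Lemma 2.1 shows that $z_j\to0$ uniformly on compact subsets of $\{0\le x<\min(1,(-t)^{1/\alpha}),\ t<0\}$.

*At the free boundary.* Fix a small $\zeta_0>0$, and let $0<\varepsilon'<\zeta_0$. Choose a smooth function $e(\tau)$ with $|e'|\le2\zeta_0$ that decreases from $\zeta_0$ at $\tau_1-1$ to $\varepsilon'$ at $\tau_1$ and is constant afterwards. On the strip $-e/2\le\zeta\le\zeta_0$, $\tau\geq\tau_1-1$, consider $\varphi=(\zeta+e)^\gamma$. Recall that $\mathfrak a=0$ for $\zeta\le0$. By (3.1),

$$\frac{(-t)(\varphi_t-a\Delta\varphi)}{\gamma(\zeta+e)^{\gamma-1}}=\frac\xi\alpha+e'-\mathfrak a\Big(\frac{\gamma-1}{\zeta+e}+\frac n\xi\Big)\ge\frac1{2\alpha}-C\zeta_0>0 .$$

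Let $C_1=2(\zeta_0/2)^{-\gamma}$. Since $F\in C^1$, on any compact part of the strip $H+C_1\delta_j\varphi$ is a supersolution and $H-C_1\delta_j\varphi$ a subsolution of (2.1) for large $j$.

These barriers enclose $V_j$ at $\tau=\tau_1-1$ and at $\zeta=\zeta_0$. They also enclose it at $\zeta=-e/2$, by the estimate in the hole. Thus $|z_j|\le C_1(\zeta+\varepsilon')^\gamma$ on compact parts of the strip with $\tau\ge\tau_1$, for large $j$.

*Conclusion.* As $\varepsilon'$ is arbitrary, $z$ satisfies the hypotheses of Lemma 2.3. Moreover, with $z$ extended by zero, $z_j\to z$ uniformly on the parabolic boundary of $Q_{2\theta}$.

Put $c_j=1+b_1\delta_j$ and $T_j=-b_0\delta_j$. Then

$$H_{c_j,T_j}=H+\delta_j(b_0H_t+b_1N)+o(\delta_j)\quad\text{uniformly on }Q_1 .$$

So $|V_j-H_{c_j,T_j}|\le(C\theta^{\kappa+2\sigma}+o(1))\delta_j$ on the parabolic boundary of $Q_{2\theta}$, with $C$ independent of $\theta$. By comparison, the same bound holds inside. ∎

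**Proposition 2.5.** *There are $\delta_*,c_1,C>0$ with the following property. Let $V$ have defect at most $\eta$, and suppose that $\delta=\sup_{Q_1}|V-H|+\eta\le\delta_*$. Then there are $c,T$ with $|c-1|+|T|\le C\delta$ such that, in $Q_1$,*

$$|V-H_{c,T}|\le C\delta\,\varrho_T^{\kappa+\sigma},\tag{2.6}$$

$$|V|\le2\eta\,x^\ell\qquad\text{for }t<T,\ x\le c_1(T-t)^{1/\alpha}.\tag{2.7}$$

*Proof.* Fix a small $\theta$ with $2^\beta C_2\theta^\sigma\le1$, and take $\varepsilon\le1$ from Lemma 2.4. Let $A$ be as in Lemma 2.1, with $A(-2^\alpha)=\eta_0$. For small $\delta_*$ we have $A\le2\eta$ on $[-2^\alpha,1]$. Put

$$\delta_j=3\cdot2^\beta\varepsilon^{-1}\delta\,\theta^{j\sigma}.$$

We construct $\hat c_j\in[1/2,2]$ and $T_j$, starting from $\hat c_0=1$ and $T_0=0$. Write $L_j=\theta^{j\alpha}/\hat c_j$ and $V_j=S_{\theta^j,L_j,T_j}V$. The induction hypotheses are:

(i) $|V_j-H|\le\delta_j$ on $Q_1$;

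(ii) $|V|\le A(t)x^\ell$ for $x\le\theta^j$ and $t=T_j-2^\alpha L_j$.

They hold for $j=0$. If they hold for $j$, the defect of $V_j$ is at most $3\eta L_j^\beta\le\varepsilon\delta_j$, since $\sigma<\alpha\beta$. Lemma 2.4 then yields parameters $c',T'$. Set

$$\hat c_{j+1}=\hat c_jc',\qquad T_{j+1}=T_j+L_jT' .$$

Then $V_{j+1}=S_{\theta,\theta^\alpha/c',T'}V_j$. For small $\delta_*$ this involves only the values of $V_j$ on $Q_{2\theta}$. Therefore

$$|V_{j+1}-H|\le2^\beta C_2\theta^{2\sigma}\delta_j\le\delta_{j+1},$$

which is (i) for $j+1$.

Up to the time $T'-(2\theta)^\alpha/c'$, the function $H$ vanishes for $x\le3\theta/2$, so $|V_j|\le\delta_j$ there. Apply Lemma 2.1 to $V_j$ with $r_1=\theta$ and $r_2=3\theta/2$. The equation for $A$ is invariant under rescaling. We obtain

$$|V|\le A(t)x^\ell\quad\text{for }x\le\theta^{j+1},\quad T_j-2^\alpha L_j\le t\le T_{j+1}-2^\alpha L_{j+1}.\tag{2.8}$$

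This contains (ii) for $j+1$.

The parameters converge, with $|\hat c_j-c|\le C\delta_j$ and $|T_j-T|\le C\delta_j\theta^{j\alpha}$. In particular $\hat c_j$ stays in $[1/2,2]$. Now (i) gives (2.6), and (2.8) gives (2.7). ∎

Estimate (2.6) determines $(c,T)$ uniquely. Passing to the limit in it shows that $(c,T)$ depends continuously on $V$ under uniform convergence.

**Lemma 2.6.** *Let $u$ be a hole-filling solution. Suppose that some rescaling $S_{r,L,s}W$ vanishes on $C_1$ at $t=-2^\alpha$ and differs from $H$ by at most $\delta_*$ on $Q_1$. Then $u$ has Graveleau asymptotics.*

*Proof.* Apply Proposition 2.5 with $\eta=0$ and undo the rescaling. We obtain $c$ and $T'$ with $|W-H_{c,T'}|\le C\varrho_{T'}^{\kappa+\sigma}$, and $W=0$ for $x\le C^{-1}(T'-t)^{1/\alpha}$. For $t$ slightly larger than $T'$, the first estimate shows that $W>0$ near the tip. So $T'=T$.

Use (2.2) with time step $\varrho_T^{\alpha+\sigma/2}$. Since $G^m$ is homogeneous of degree $\kappa-\alpha$ and locally Hölder continuous, this gives

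$$|u^m-G_{c,T}^m|\le C\varrho_T^{\kappa-\alpha+\sigma'}$$

for some $\sigma'>0$. Taking $m$-th roots proves Definition 1.2(a), with a smaller $\sigma$.

The positivity statement in (b) follows from (a), because $G\asymp\min(1,\zeta)^\beta\varrho^{\kappa-2}$ for $t<0$, $\zeta>0$.

Finally, let $\rho=(c(T-t))^{1/\alpha}$. On $C_\rho$ the function $W$ vanishes at time $t-C\rho^\alpha$, and it is at most $C\rho^{\kappa+\sigma}$ up to time $t$. Lemma 2.1, with $r_2=\rho$ and $r_1=(1-C\rho^{\sigma/\ell})\rho$, gives the rest of (b). ∎

### 2.5. The angular oscillation

In Sections 2.5–2.7 we assume (1.3) and fix a hole-filling solution $u$. Constants may depend on $u$. A bar denotes the mean over $Y$.

**Lemma 2.7.** *There are $\nu>\ell$ and $A_0$ such that*

$$|W(x,y,t)-W(x,y',t)|\le A_0x^\nu\qquad\text{for }x\le R/2,\ t\le T.\tag{2.9}$$

*Proof.* Solve (1.2) on a slightly longer interval. Its eigenvalue can be written as $\nu(\nu+n-1)$ with $\nu>\ell$, and its eigenfunction satisfies $\omega'>0$ on $[0,D]$. Let $d$ be the distance on $Y$ and put

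$$Z=W(x,y,t)-W(x,y',t)-A_1x^\nu\omega(d(y,y')).$$

Since $W$ and $\Delta W$ are bounded for $t\le T$, the function $W(R/2,\cdot,t)$ is uniformly Lipschitz. So $Z\le0$ at $x=R/2$ if $A_1$ is large. Also $Z\le0$ at $t=0$, for $y=y'$, and near $x=0$ on any interval $[0,t']$ with $t'<T$.

Suppose that $Z-\varepsilon t$ has a positive maximum over $x\le R/2$, $t\le t'$, attained at time $t_*$. Every spatial maximum point at that time is interior, has $y\ne y'$, and satisfies $Z_t\ge\varepsilon$.

Assume first that $W(\cdot,t_*)$ is smooth. At a maximum point, the conditions in the variable $x$ give

$$\Big(\partial_x^2+\frac nx\partial_x\Big)\big(W(y)-W(y')\big)\le A_1\nu(\nu+n-1)x^{\nu-2}\omega .\tag{2.10}$$

Join $y$ to $y'$ by a minimizing geodesic. Move its endpoints in opposite directions along the geodesic, and then in the directions of $n-1$ orthonormal parallel normal fields. Since $\omega$ is increasing, we may replace $d$ by the length of the varied curve; this takes care of the cut locus. The second variation formula gives

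$$\Delta_hW(y)-\Delta_hW(y')\le A_1x^\nu(4\omega''-Kd\,\omega')=-A_1\nu(\nu+n-1)x^\nu\omega .\tag{2.11}$$

Dividing (2.11) by $x^2$ and adding (2.10) yields

$$\Delta W(x,y)\le\Delta W(x,y').\tag{2.12}$$

In general, approximate $W(\cdot,t_*)$ and its Laplacian uniformly on a compact annulus, as in Section 3.2. The maximum points of the approximations accumulate at a maximum point of $Z$, and (2.12) holds there.

By (2.1), $Z_t\le0$ at that point, a contradiction. Hence $Z\le0$. ∎

For $t\le T$ the mean $\overline W$ is nondecreasing in both $x$ and $t$. By Jensen's inequality it is a supersolution of (2.1). We claim that

$$\overline W(x,t)\le Cx^\ell(T-t)^{-\beta}\qquad\text{for }t<T.\tag{2.13}$$

To see this, fix $(r,t')$ with $t'<T$, and put $L=(T-t')/2$, $s=t'+L$ and $c=r^\alpha/L$. The function $H_{c,s}$ vanishes on $C_r$ at time $t'$. On $x=r$ it is at most $H(1,0)r^\ell L^{-\beta}$ up to time $s$. If $\overline W(r,t')$ exceeded this number, comparison would give $\overline W(\cdot,s)\geq H_{c,s}(\cdot,s)>0$ on $C_r$. This is impossible, since $s<T$.

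Combining (2.13) with (2.9) and (2.2), we obtain

$$u^{m-1}\le\frac{Cx^2}{T-t}\qquad\text{for }x\le R/2,\ T/2\le t<T.\tag{2.14}$$

We now approximate $\overline W$ by exact radial solutions. Given $r$ and $t_0\in[T/2,T)$, let

$$t_i=T-2^{-i}(T-t_0).$$

Let $U_i$ be the radial solution on $\{x\le r\}\times[t_i,t_{i+1}]$ that equals $\overline W$ on the parabolic boundary. For $i\ge1$ put

$$J_i=\overline W(\cdot,t_i)-U_{i-1}(\cdot,t_i).$$

Note that $J_i(r)=0$.

**Lemma 2.8.** *There are $r_*>0$, $\nu'>\ell$ and $C$, independent of $r\le r_*$ and of $t_0$, such that*

$$0\le J_i\le\eta_ix^\ell,\qquad\sum_i\eta_i\le\hat\eta:=Cr^{\nu'-\ell}.$$

*Proof.* The function $\overline W$ is a supersolution, and $\overline W(\cdot,t_i)$ is a stationary subsolution. Hence $\overline W(\cdot,t_i)\le U_i\le\overline W$. As $W_t$ is bounded, $0\le J_i\le C2^{-i}$.

On $[t_i,t_{i+1}]$ let

$$A=A_0\Big(\frac{T-t_i}{T-t}\Big)^M\le2^MA_0,\qquad\varphi=W-Ax^\nu .$$

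For $e\geq0$ we have $F(u)-F(u-e)\le C(u^{m-1}e+e^m)$. With (2.14) this gives

$$\varphi_t-F(\Delta\varphi)\le Ax^\nu\Big[\frac{C_3-M}{T-t}+C_3A^{m-1}x^{(m-1)(\nu-\ell)}\Big],$$

where $C_3$ is independent of $M$. Take $M=C_3+1$, and then $r_*$ small. The bracket becomes negative, so $\varphi$ is a subsolution.

By (2.9), $\varphi\le\overline W$ on the parabolic boundary. Hence $\varphi\le U_i$, and averaging over $Y$ gives $J_{i+1}\le2^MA_0x^\nu$.

Thus $J_i\le C\min(x^\nu,2^{-i})\le C2^{-i(1-\nu'/\nu)}x^{\nu'}$ for any $\nu'\in(\ell,\nu)$. ∎

### 2.6. Two-sided bounds

**Proposition 2.9.** *Near $x=0$, $t=T$ we have*

$$W\le C\varrho_T^\kappa,\qquad W(\cdot,T)\ge C^{-1}x^\kappa,\qquad W=0\ \text{ for }t<T,\ x\le C^{-1}(T-t)^{1/\alpha}.$$

*Proof. Step 1: comparison functions.* Fix $r\le r_*$, $L>0$ and $t_0\in[T/2,T)$ with $t_0\ge T-3L/2$. Fix also an integer $I\ge1$, and put $c=r^\alpha/L$.

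For $|s-T|\le L/4$ define a radial function $V$ on $\{x\le r\}$ as follows. For $t\le t_0$ it equals $H_{c,s}$. For $t>t_0$ it solves (2.1) with the lateral boundary values of $H_{c,s}$, except that it jumps by $J_i$ at $t_i$ for $1\le i\le I$. By comparison, $V$ depends continuously on $s$, and $|V-H_{c,s}|\le\hat\eta r^\ell$.

Since $s-2^\alpha L<t_0$, the function $S_{r,L,s}V$ vanishes at the bottom of $Q_1$. Both its defect and its distance from $H$ are at most $\hat\eta L^\beta$.

Assume that $\hat\eta L^\beta$ is sufficiently small. Then Proposition 2.5 applies. In the original variables it gives a time $\tilde T$ with $|\tilde T-s|\le L/8$, depending continuously on $s$. By the intermediate value theorem, *we can prescribe $\tilde T$ arbitrarily in $[T-L/8,T]$*. For $t_0\le t\le T$, (2.6) and (2.7) give

$$V\le C\varrho_{\tilde T}^\kappa,\qquad V(0,t)\ge C^{-1}(t-\tilde T)^{\kappa/\alpha}\quad\text{for }t>\tilde T,\tag{2.15}$$

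$$|V|\le2\hat\eta\,x^\ell\quad\text{for }t<\tilde T,\ x\le c_2(\tilde T-t)^{1/\alpha}.\tag{2.16}$$

The constants $C$ and $c_2$ depend on $r$ and $L$, but not on $I$ or $\tilde T$.

Let $U=U_i$ on $[t_i,t_{i+1})$, and put $E=V-U$. The jumps cancel. So $E$ is continuous on $[0,r]\times[t_0,t_I]$, and on each time slab it is a difference of two radial solutions. The maximum principle and Lemma 3.1 therefore apply to $E$ on the whole rectangle. Moreover,

$$E(\cdot,t_i)=V(\cdot,t_i)-\overline W(\cdot,t_i),\qquad E(r,t)=H_{c,s}(r,t)-\overline W(r,t).$$

*Step 2: the upper bound.* Take $r=r_*$, $L$ small, and $t_0=T-3L/2$. Then $H_{c,s}(\cdot,t_0)=0$ on $[0,r]$, so $E(\cdot,t_0)\le0$.

By (2.3), $\overline W(r,t)\ge w_0>0$ on $[t_0,T]$, with $w_0$ independent of small $L$. Since $H$ is convex in $t$, at any zero of $E(r,\cdot)$ we have

$$\partial_tH_{c,s}\ge\frac{H_{c,s}}{t-t_0}\ge\frac{w_0}{2L}>\|u\|_\infty^m\ge\overline W_t$$

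for small $L$. Thus the sign pattern $(+,-)$ does not occur along the parabolic boundary. By Lemma 3.1 it does not occur in $E(\cdot,t_I)$.

For large $I$ prescribe $\tilde T$ slightly smaller than $t_I$. Then $E(0,t_I)>0$ by (2.15), and hence $E(\cdot,t_I)\ge0$. So $\overline W(x,t_I)\le C(x+|t_I-\tilde T|^{1/\alpha})^\kappa$. Let $\tilde T\uparrow t_I$, and then $I\to\infty$. With (2.9) we obtain

$$W(\cdot,t)\le Cx^\kappa\qquad\text{for }t\le T.$$

For $T\le t\le T+1$, comparison on $C_r$ gives $W\le H_{c',T}$ if $c'$ is large. This proves the first assertion.

*Step 3: the size of the hole.* Now take $t_0=T/2$. Suppose that $r$ is so small that $W(\cdot,T/2)=0$ on $C_r$. Then $E(\cdot,t_0)\ge0$. Definition 1.1(2) gives

$$\overline W\le2^\beta T\,\overline W_t\quad\text{for }x=r,\ T/2\le t\le T .$$

If $L\ge2T$, then $|t-s|\le L/2$ for these $t$. Hence $H_{c,s}>0$ and $\partial_tH_{c,s}\le C_4H_{c,s}/L$ at $x=r$, with $C_4$ depending only on $m$ and $n$.

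Fix $L>\max(2,2^\beta C_4)T$. Then fix $r$ so small that Step 1 applies and

$$3\hat\eta\le c_02^{-\ell}T^{-\beta}.\tag{2.17}$$

Now $E(r,\cdot)$ has negative derivative at each of its zeros. So the pattern $(-,+)$ does not occur along the parabolic boundary, nor in any $E(\cdot,t_i)$.

For large $j$ take $I=j+2$ and $\tilde T=t_{j+1}$, and put $x_j=c_2(t_{j+1}-t_j)^{1/\alpha}$. We claim that $E(x_j,t_j)\ge0$.

Otherwise $E(\cdot,t_j)\le0$ on $[x_j,r]$, and consequently $E(r,t)\le0$ for $t\ge t_j$. On $[0,x_j]$ we have $E(\cdot,t_j)\le V(\cdot,t_j)\le2\hat\eta x_j^\ell$ by (2.16). The maximum principle and (2.15) then give

$$C^{-1}x_j^\kappa\le V(0,t_{j+2})=E(0,t_{j+2})\le2\hat\eta\,x_j^\ell .$$

This is false for large $j$, since $\kappa<\ell$. The claim follows.

Thus $\overline W(x_j,t_j)\le2\hat\eta x_j^\ell$. By (2.9) and monotonicity in time, $W\le3\hat\eta x_j^\ell$ for $x=x_j$, $t\le t_j$ and large $j$. By (2.17), Lemma 2.1 applies on $[T/2,t_j]$ with $A=0$. It shows that $W(\cdot,t_j)=0$ on $C_{x_j/2}$. This proves the third assertion.

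*Step 4: the lower bound.* For small $r$, the function $W$ vanishes on $C_r$ at time $T-Cr^\alpha$. Suppose that $\max_yW(r,y,T)$ were smaller than

$$c_0(r/2)^\ell(Cr^\alpha)^{-\beta}\asymp r^\kappa .$$

Then Lemma 2.1 would contradict (2.3). Together with (2.9), this proves the second assertion. ∎

### 2.7. Proof of Theorem 1.3

Let

$$W_r(x,y,t)=r^{-\kappa}W(rx,y,T+r^\alpha t),\qquad u_r=\Delta W_r .$$

By Proposition 2.9 and (2.2), $W_r\le C\varrho^\kappa$ and $u_r\le C\varrho^{\kappa-2}$ on any bounded set for small $r$. By Section 3.3(a), these families are precompact in the locally uniform topology on $\{x>0\}$. Let $\mathcal K$ be the set of limits of $W_r$ as $r\to0$. It is compact and invariant under the same rescaling.

Let $V\in\mathcal K$ and $v=\Delta V$. Then $V$ is a classical solution of (2.1) and satisfies the bounds of Proposition 2.9 with $T=0$. By Definition 1.1(2), $v$ is nondecreasing in $t$, so $v>0$ wherever $V>0$.

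For $t\le0$, the function $V$ is radial by (2.9), since $\nu>\kappa$, and it is nondecreasing in $x$. For $t<0$ it vanishes on an interval $[0,\rho_V(t)]$, and it is positive and real analytic in $x$ beyond that interval.

*Step 1: $V(x,0)/x^\kappa$ has a limit as $x\to0$.* Suppose not. Then there is an open interval of values $c$ for which $c^\beta H(1,0)$ lies strictly between the lower and the upper limit. After shrinking this interval, we find $x_0>0$ and $t'<0$ such that $V>H_{c,0}$ on $\{x_0\}\times[t',0]$ for all these $c$.

Choose $c$ with $(-ct')^{1/\alpha}\ne\rho_V(t')$, and let $E=V-H_{c,0}$. At time $t'$, the function $E$ vanishes up to the smaller of the two fronts. It has a fixed sign from there until slightly beyond the larger front. Beyond the larger front it is analytic, and $E(x_0,t')\neq0$.

So $E$ has finitely many sign changes along the parabolic boundary of $[0,x_0]\times[t',0]$. By Lemma 3.1 the same is true of $E(\cdot,0)$. This contradicts the choice of $c$.

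The limit is positive and finite by Proposition 2.9. Blowing up $V$ once more, we may assume that

$$V(x,0)=H_{c,0}(x,0)\quad\text{for all }x>0\text{ and some }c>0 .$$

*Step 2: $V=H_{c,0}$.* The difference $E=V-H_{c,0}$ satisfies $|E|\le C\varrho^\kappa$ and

$$E_t=b\Delta E,\qquad b=m\int_0^1\big(\vartheta v+(1-\vartheta)G_{c,0}\big)^{m-1}d\vartheta\le C\varrho^{2-\alpha}.$$

The barrier $\Psi$ in (2.5) grows faster than $E$. Comparison with $\pm\varepsilon\Psi$, for all $\varepsilon>0$, gives $E=0$ for $t\ge0$.

At $t=0$ we have $v=G_{c,0}\asymp x^{\kappa-2}$. The scale-invariant Hölder estimate then gives $v\asymp x^{\kappa-2}$ for $|t|\le\varepsilon_1x^\alpha$, with some $\varepsilon_1>0$. Given $L>0$, parabolic regularity therefore yields an $x_0$ such that, for $x\ge x_0$ and $-L\le t\le0$,

$$b\asymp x^{2-\alpha},\qquad|b_x|\le Cx^{1-\alpha},\qquad|b_t|\le Cx^{2-2\alpha}.$$

In the variable $s=\int_{x_0}^xb^{-1/2}dx'$ the equation becomes

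$$E_t=E_{ss}+\Big(bs_{xx}+\frac{nb}xs_x-s_t\Big)E_s\qquad\text{for }s>0.$$

The coefficient of $E_s$ is bounded. Indeed, its first two terms are $O(x^{-\alpha/2})$, and $|s_t|\le C\int_{x_0}^\infty x^{-1-\alpha/2}dx$. Since $E$ grows polynomially in $s$ and vanishes at $t=0$, Section 3.3(c) gives $E=0$ for $x\ge x_0$, $-L\le t\le0$.

Thus, for each $t<0$, the functions $V$ and $H_{c,0}$ agree for large $x$. By analyticity they agree down to the larger of their two fronts. There both vanish, and hence both vanish for all smaller $x$. This proves $V=H_{c,0}$.

*Step 3: conclusion.* We have found $r_j\to0$ such that $\tilde W_j=S_{r_j,r_j^\alpha/c,T}W$ converges to $H$ locally uniformly on $\{x>0\}$.

By Proposition 2.9, all $\tilde W_j$ with large $j$ vanish on $C_2$ at some fixed negative time. They tend to zero uniformly for $x=3/2$, $t\le-2^\alpha$. By Lemma 2.1 they vanish on $C_1$ at $t=-2^\alpha$ for large $j$.

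So $\tilde W_j\to H$ uniformly on the parabolic boundary of $Q_1$, and by comparison uniformly on $Q_1$. Lemma 2.6 completes the proof. ∎

### 2.8. Proof of Theorem 1.5

Integrating Definition 1.2(a) in time and using (b), we see that $S_{r,r^\alpha/c,T}W\to H$ uniformly on $Q_1$ as $r\to0$. For small $r$, this rescaled function vanishes for $x\le3/2$, $t\le-2^\alpha$. Given $\delta\le\delta_*$, fix $r$ so that its distance from $H$ on $Q_1$ is less than $\delta/2$.

Let $W_j$ be the potential of $u_j$. The functions $W_j$, $\partial_tW_j$ and $\Delta W_j$ are uniformly bounded on bounded time intervals. Hence $W_j\to W$ locally uniformly on $C_R\times[0,\infty)$.

Lemma 2.1, applied from the initial time, shows that $S_{r,r^\alpha/c,T}W_j$ vanishes at the bottom of $Q_1$ for large $j$. By comparison, this function differs from $H$ by at most $\delta$ on $Q_1$. So $u_j$ has Graveleau asymptotics by Lemma 2.6. Proposition 2.5 also gives $|c_j/c-1|+|T_j-T|\le C\delta$, and $\delta$ is arbitrary.

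Finally, a radial solution solves (1.1) on every cone of the same dimension, in particular on one that satisfies (1.3). So Theorem 1.3 applies to it. ∎

## 3. Appendix

### 3.1. Properties of $G$

For $t\le0$ the solution $G$ is constructed in [AG]. It is continuous, with $G(x,0)$ a positive multiple of $x^{\beta(2-\alpha)}$. We have normalized it so that its front is $x=(-t)^{1/\alpha}$.

As $\beta(2-\alpha)<2\beta$, the Cauchy problem with data $G(\cdot,0)$ has a unique nonnegative global solution, which is self-similar by uniqueness. It is positive for $t>0$ by the Aronson–Caffarelli inequality. The Bénilan–Crandall inequality, applied from initial times tending to $-\infty$, gives $G_t\ge0$. See [V] for these facts. In particular $H$ is convex in $t$, and $G$ is nondecreasing in $x$.

The coefficient $\mathfrak a$ satisfies

$$\mathfrak a=\frac{\zeta}{\alpha\beta}+O(\zeta^2)\quad\text{as }\zeta\downarrow0,\qquad\mathfrak a\asymp\xi^{2-\alpha}\quad\text{as }\xi\to\infty .\tag{3.1}$$

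The second statement follows from homogeneity. For the first, let $\mathcal M=x^nH_x=\int_0^xr^nG\,dr$. This function is homogeneous of degree $\kappa+n-1$, and $\mathcal M_t=x^n(G^m)_x$. At $t=-1$, Euler's identity reads

$$\alpha\xi^n(G^m)_\xi=\xi^{n+1}G-(\kappa+n-1)\mathcal M .$$

Since $0\le\mathcal M\le\zeta\xi^nG$, we obtain $\mathfrak a'=(m-1)(G^m)_\xi/G=1/(\alpha\beta)+O(\zeta)$.

### 3.2. Comparison principles

Solutions of (2.1) are continuous viscosity solutions [CIL]. A function is called *classical* if it is continuous and so are its time derivative and its distributional Laplacian. Classical sub- and supersolutions are viscosity sub- and supersolutions.

After a cut-off, mollification in time and the heat semigroup approximate a classical function by smooth ones, locally uniformly together with $\partial_t$ and $\Delta$. Classical functions may therefore be used as test functions.

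We use the comparison principle in two cases:

- One of the two functions is classical. Comparison then follows from the definition of viscosity solutions.
- Both are *radial solutions*, meaning solutions in a full ball of $\mathbb R^{n+1}$. Comparison then follows, on any bounded open subset, from [CIL, Section 8].

In the first case no condition at the tip is needed for bounded functions. One adds $\varepsilon x^{1-n}$, or $-\varepsilon\log x$ if $n=1$, to the supersolution. This term is harmonic and tends to $+\infty$ at the tip. The same remark applies to the linear equations used above. Since adding a constant preserves (2.1), the difference of two solutions obeys the maximum principle.

On a ball, the Dirichlet problem for (2.1) with continuous radial data is solvable by Perron's method. Quadratic barriers work at all boundary points because $F(s)\to\pm\infty$ as $s\to\pm\infty$.

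The following is the classical lap-number argument, see [Ma].

**Lemma 3.1.** *Let $E$ be the difference of two radial solutions, continuous on $[0,r]\times[t',t'']$. Orient the parabolic boundary from $(0,t')$ through $(r,t')$ to $(r,t'')$. Then every finite alternating sequence of strict signs taken by $E(\cdot,t'')$, in order of increasing $x$, is also taken along the parabolic boundary, in the same order.*

*Proof.* By comparison, every component of $\{E>0\}$ or $\{E<0\}$ in the closed rectangle meets the parabolic boundary. Join each of the given points to the parabolic boundary by a path within its component. Paths of opposite sign are disjoint. By the Jordan curve theorem, their endpoints occur in the same order. ∎

### 3.3. Regularity and backward uniqueness

**(a)** Bounded nonnegative weak solutions of (1.1) are locally Hölder continuous away from the tip. The estimates depend only on the supremum and the local geometry [DGV]. Where such a solution is positive, it is smooth. If it is also radial, it is real analytic in $x$ there [Fr].

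**(b)** [W, Theorem 1.1]. Let $\mathcal F$ be a degenerate elliptic second order operator with $\mathcal F[0]=0$ that is smooth and uniformly elliptic on a neighbourhood of the zero jet. Let $z$ be a viscosity solution of $z_t=\mathcal F[z]$ in a cylinder, with sufficiently small supremum. Then, in the half cylinder, $z$ belongs to $C^{2,1/2}$ with a bound independent of $z$, and its jet stays in that neighbourhood. We apply this in local coordinates to $\mathcal F[z]=F(G+\Delta z)-F(G)$ on compact subsets of $\Omega$.

**(c)** [ESS]. Let $E$ be smooth on $(0,\infty)\times[-L,0]$ and satisfy

$$|E_t-E_{ss}|\le C(|E|+|E_s|),\qquad|E|\le Ce^{Cs^2},\qquad E(\cdot,0)=0 .$$

Then $E\equiv0$. No condition at $s=0$ is required.
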